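\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\def\1{{\bf 1}}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prp}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{ogthm}{Odd-Girth Theorem}

\begin{document}
\title{The odd-girth theorem for nonnegative matrices,\\ and its failure for the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent {\footnotesize {\bf Abstract} We show that an irreducible nonnegative
matrix with a minimal polynomial of degree $d+1\ge 2$ and a digraph of odd-girth $2d+1$
is, up to scaling and diagonal similarity, the adjacency matrix of a distance-regular
generalized odd graph. Here $d$ may even be replaced by a local parameter that depends
on the vertex. We also answer a question of Van Dam and Haemers by constructing nonregular
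graphs with $d+1$ distinct Laplacian eigenvalues and odd-girth $2d+1$.\\
}

\section{Introduction}\label{intro}

A nonnegative square matrix $M$ describes a weighted digraph $\Gamma$, with an arc
$u\to v$ of weight $M_{uv}$ whenever this entry is positive. The matrix is irreducible
precisely when $\Gamma$ is strongly connected. Walks and cycles in $\Gamma$ are always
directed, a loop is a cycle of length one, and the odd-girth is the least odd number that
occurs as a cycle length. We regard an undirected graph as a digraph in which every arc
has a reverse. A distance-regular graph whose odd-girth exceeds twice its diameter by
one is called a generalized odd graph; odd cycles, Odd graphs, and folded cubes of odd
valency are examples.

In this note we characterize these graphs among all strongly connected weighted digraphs.
For a vertex $u$ with unit vector $e_u$, let $d_u+1$ be the dimension of the span of
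$e_u,Me_u,M^2e_u,\dots$, and let $g_u$ be the length of a shortest odd closed walk
through $u$. We shall prove that if $\Gamma$ has an odd cycle and more than one vertex, then
$$g_u\le 2d_u+1,$$
and that equality holds at all vertices if and only if $M$ is diagonally similar to a
multiple of the adjacency matrix of a generalized odd graph. Note that $d_u+1$ is at most
the degree of the minimal polynomial of $M$, and that $g_u$ is at least the odd-girth.

The first result of this kind is the theorem of Van Dam and Haemers \cite{DH11} stated
below, which extends a spectral characterization by Huang and Liu \cite{HL99}. Lee and Weng
\cite{LW12} removed its regularity assumption, Van Dam and Fiol \cite{DF12} gave a direct
proof of that version, and Omidi \cite{Om} extended it to digraphs with a normal adjacency
matrix. Our theorem contains these results. It needs no normality or diagonalizability,
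allows arbitrary weights, and has a local hypothesis, which is weaker than the earlier one
also for ordinary graphs. Related characterizations in terms of preintersection numbers were
obtained by Abiad, Van Dam, and Fiol \cite{ADF}.

Van Dam and Haemers also raised the question of nonregular examples for other matrices, in
particular the Laplacian, for which they showed that there are none with $d=2$. For the
normalized Laplacian our theorem excludes such examples for every $d$. For the Laplacian
itself they turn out to exist: in Section~\ref{laplace} we construct nonregular graphs
with $d+1$ distinct Laplacian eigenvalues and odd-girth $2d+1$ for every
$d\equiv 4\pmod 9$, and multigraphs for every $d\ge 2$.

Distance-regular graphs are treated in \cite{BCN}, and nonnegative matrices in \cite{HJ}.
For symmetric $M$, the number $d_u+1$ counts the local eigenvalues of $u$ in the sense of
Fiol, Garriga, and Yebra \cite{FGY}; see Fiol \cite{Fi12} for another passage from
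local conditions to distance-regularity. Two ideas below come from the earlier proofs:
separating even from odd polynomials \cite{DH11,DF12}, and showing first that all powers of
the matrix have constant diagonal \cite{DF12}. Those proofs rest on orthogonal polynomials
for a positive definite inner product. Without symmetry the form $\tr (p(M)q(M))$ may be
indefinite, so we argue differently, and reduce the problem to the regular case.

\begin{ogthm} {\rm (Van Dam and Haemers \cite{DH11})}
If the adjacency matrix of a connected regular graph has exactly $d+1$ distinct eigenvalues,
and the odd-girth is finite and not less than $2d+1$, then the graph is a generalized odd graph.
\end{ogthm}

\section{The undirected characterization}\label{undirected}

Let $M$ be an irreducible nonnegative matrix of order $n\ge 2$ whose digraph $\Gamma$ has
an odd cycle. For now we do not assume that $\Gamma$ is undirected. We write $\dist(u,v)$
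for the length of a shortest path from $u$ to $v$. Every $g_u$ is finite, since we can walk
from $u$ to the odd cycle and back, with or without going around it. Also $d_u\ge 1$, since
$u$ receives an arc from another vertex.

By the Perron--Frobenius theorem, $M$ has a positive eigenvector for an eigenvalue
$\lambda>0$. Put its entries in a diagonal matrix $\Delta$, and let
$P=\lambda^{-1}\Delta^{-1}M\Delta$. Then $P\1=\1$, where $\1$ is the all-ones vector, and $P$
has the same digraph and the same numbers $d_u$ as $M$. There is a unique vector $\pi$ with
$\pi^\top P=\pi^\top$ and $\pi^\top\1=1$. It is positive, and the averages of the powers
of $P$ converge to $\1\pi^\top$. Hence the space
$$W_u={\rm span}\{P^ie_u: i\ge 0\},$$
which has basis $e_u,Pe_u,\dots,P^{d_u}e_u$, contains $\1$. In particular,
$\dist(v,u)\le d_u$ for all $v$.

\begin{lem}
Let $u$ be a vertex with $g_u\ge 2d_u+1$. Then the following hold.
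\begin{itemize}
\item[\rm (i)] $g_u=2d_u+1$, and $PW_u=W_u$.
\item[\rm (ii)] If $f\in W_u$ and $(P^if)_u=0$ for $i=0,\dots,d_u$, then $f=0$.
\item[\rm (iii)] For each vertex $v$ there is a polynomial $\varphi$ of degree at most
$\dist(u,v)$, with $\varphi(1)=1$, such that $f_v=(\varphi(P)f)_u$ for all $f\in W_u$.
\end{itemize}
\end{lem}

\noindent {\bf Proof.} Write $d=d_u$, and let $m$ be the monic polynomial of degree $d+1$ with
$m(P)e_u=0$. Split it as $m=F-G$, where the exponents in $F$ have the parity of $d+1$ and
those in $G$ have the parity of $d$. Consider the vector
$$y=F(P)e_u=G(P)e_u\in W_u.$$
If $y_v\ne 0$, then there are walks of both parities from $v$ to $u$, each of length at most
$d+1$. One of them closes up with a shortest path from $u$ to $v$ to an odd closed walk, so
$\dist(u,v)+d+1\ge g_u\ge 2d+1$. Thus $y$ vanishes at the vertices $v$ with $\dist(u,v)<d$,
and consequently
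\begin{equation}\label{support}
(P^iy)_v=0\quad\mbox{if } \dist(u,v)+i<d.
\end{equation}
Let $r=g_u-d-1$. Then $x^rF$ is a monic odd polynomial of degree $g_u$, and hence
$(P^ry)_u=(P^{g_u})_{uu}>0$. Since $m(P)y=0$, the vector $P^ry$ is a linear combination of
$y,Py,\dots,P^dy$, so \eqref{support} forces $(P^dy)_u\ne 0$. As $x^dF$ is a monic odd
polynomial of degree $2d+1\le g_u$, this entry equals $(P^{2d+1})_{uu}$. Therefore $g_u=2d+1$.

Define linear functionals $\ell_0,\dots,\ell_d$ on $W_u$ by $\ell_a(f)=(P^af)_u$. We have seen
that $\ell_a(P^by)$ is zero for $a+b<d$ and nonzero for $a+b=d$. So the matrix of these numbers
$(0\le a,b\le d)$ is nonsingular. It follows that $y,Py,\dots,P^dy$ is a basis of $W_u$, and that
$\ell_0,\dots,\ell_d$ is a basis of its dual, which gives (ii). One of $F$ and $G$ is odd, hence
divisible by $x$, so $y\in PW_u$. Then the whole basis lies in $PW_u$, which completes (i).

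For (iii), let $j=\min\{\dist(u,v),d\}$. The vectors $P^by$ with $0\le b<d-j$ span a subspace of
codimension $j+1$ in $W_u$, whose annihilator is spanned by $\ell_0,\dots,\ell_j$. By
\eqref{support}, the functional $f\mapsto f_v$ lies in this annihilator. This gives $\varphi$,
and substituting $f=\1$ shows that $\varphi(1)=1$. \qed

\medskip
The lemma shows that $g_u\le 2d_u+1$ always holds. For the rest of this section and in the
next, assume that equality holds at every vertex. In particular, $\Gamma$ has no loops.

Take an arc $u\to v$. The polynomial $\varphi$ in (iii) has degree at most one, and
substituting $f=e_u$ shows that its constant term is zero. So $\varphi=x$, that is,
$(P^i)_{vu}=(P^{i+1})_{uu}$ for all $i\ge 0$. Summing over the arcs that enter $v$, we find
$$(P^{i+1})_{vv}=\sum_u (P^i)_{vu}P_{uv}=\sum_u (P^{i+1})_{uu}P_{uv}.$$
Thus the diagonal of every positive power of $P$ is a left fixed vector of $P$, and hence a
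multiple of $\pi$. By (i) the range of $P$ contains all $e_u$, so $P$ is invertible, and $I$
is a linear combination of positive powers of $P$. It follows that $\pi=\frac1n\1$. We conclude
that $P$ is doubly stochastic, and that every matrix $X$ in the algebra $\cal A$ of
polynomials in $P$ has constant diagonal $\tau(X)=\frac1n\tr X$. The relation for arcs now reads
\begin{equation}\label{arc}
X_{vu}=\tau(PX)\quad\mbox{for all $X\in{\cal A}$ and all arcs $u\to v$}.
\end{equation}

If $X\in\cal A$ and $Xe_u=0$ for one vertex $u$, then $\tau(P^iX)=0$ for all $i$. By (ii),
applied at every vertex, this gives $X=O$. So all $d_u$ have the same value $d$, the minimal
polynomial of $P$ has degree $d+1$, and the odd-girth is $2d+1$. Moreover, (ii) says that
\begin{equation}\label{nondeg}
X\in{\cal A} \mbox{ and } \tau(P^iX)=0 \mbox{ for } i=0,\dots,d \quad\Longrightarrow\quad X=O.
\end{equation}

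Suppose now that $\Gamma$ has a cycle of length two, so that $\tau(P^2)>0$. By \eqref{arc}
with $X=P$, every arc has a reverse, and this reverse has weight $\tau(P^2)$. Hence
$P=\tau(P^2)A$, where $A$ is the adjacency matrix of an undirected graph. This graph is regular
because $P\1=\1$, and it has $d+1$ distinct eigenvalues. By the odd-girth theorem, it is a
generalized odd graph.

If $M$ is symmetric, then a cycle of length two is certainly present. In this case the symmetry
of $M=\lambda\tau(P^2)\Delta A\Delta^{-1}$ also forces $\Delta$ to be a scalar matrix. Since
the normalized Laplacian of a graph has the form $I-M$, with symmetric weights
$M_{uv}=(k_uk_v)^{-1/2}$ on the edges ($k_u$ being the valency of $u$), we obtain:

\begin{cor}
A connected nonbipartite graph with positive edge weights such that $g_u\ge 2d_u+1$ for all $u$
is a generalized odd graph, and all its weights are equal. In particular, a connected graph with
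$d+1$ distinct normalized Laplacian eigenvalues and finite odd-girth at least $2d+1$ is a
generalized odd graph.
\end{cor}

\section{The directed characterization}\label{directed}

What is left is to show that $\Gamma$ must have a cycle of length two. We do this by comparing
opposite entries of $(I+P)^{-1}$. Write $I+P=S+K$, with $S$ symmetric and $K=\frac12(P-P^\top)$.
Because $P$ is doubly stochastic,
$$f^\top Sf=\frac12\sum_{u,v}P_{uv}(f_u+f_v)^2$$
for every real vector $f$. If this is zero, then $f_v=-f_u$ for all arcs $u\to v$, so $f$
vanishes on an odd cycle, and then everywhere. Thus $S$ is positive definite. In particular
$Z=(I+P)^{-1}$ exists, and it belongs to $\cal A$.

Let $g$ be the length of a shortest cycle of $\Gamma$, so that $\tau(P^i)=0$ for $0<i<g$ and
$\tau(P^g)>0$. Fix an arc $v\to u$. By \eqref{arc} we have $(P^i)_{uv}=\tau(P^{i+1})$, and
therefore $\dist(u,v)=g-1$. This implies that $g\le d+1<2d+1$, so $g$ is even. Part (iii) of the
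lemma provides a polynomial $\varphi$ of degree at most $g-1$, with $\varphi(1)=1$, such that
\begin{equation}\label{forward}
X_{vu}=\tau(\varphi(P)X)\quad\mbox{for all } X\in{\cal A}.
\end{equation}

We claim that $\varphi$ is odd. Let $\varphi_0$ and $\varphi_1$ be its even and odd part, and let
$0\le i\le d$. Recall that $\tau(p(P))=0$ for each odd polynomial $p$ of degree below $2d+1$. For
odd $i$ this gives $\tau(P^i\varphi_0(P))=0$ directly. For even $i$ it gives
$\tau(P^i\varphi_1(P))=0$, so that $\tau(P^i\varphi_0(P))=(P^i)_{vu}$ by \eqref{forward}. This
entry is zero too, since otherwise there would be a closed walk of odd length $i+g-1\le 2d$.
Now \eqref{nondeg} shows that $\varphi_0(P)=O$. As $\varphi_0$ has degree at most $d$, it is
zero, as claimed.

For $0<i<g$ we have $\tau(P^iZ)+\tau(P^{i+1}Z)=\tau(P^i)=0$. Hence $\tau(P^iZ)=\tau(PZ)$ for
all odd $i<g$. Using \eqref{forward}, the claim, and \eqref{arc}, we obtain
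$$Z_{vu}=\tau(\varphi(P)Z)=\varphi(1)\,\tau(PZ)=\tau(PZ)=Z_{uv}.$$
This holds whenever $P_{vu}\ne 0$, so $\tr (P^\top Z)=\tr (PZ)$, or in other words,
$\tr(KZ)=0$.

Finally, consider the skew-symmetric matrix $Y=S^{-1/2}KS^{-1/2}$. We have
$Z=S^{-1/2}(I+Y)^{-1}S^{-1/2}$ and $(I+Y)^{-1}=(I-Y)(I+Y^\top Y)^{-1}$. Since
$Y(I+Y^\top Y)^{-1}$ is skew-symmetric, and so has trace zero,
$$0=\tr(KZ)=\tr\big(Y(I+Y)^{-1}\big)=\tr\big(Y^\top Y(I+Y^\top Y)^{-1}\big)
=\sum_{s}\frac{s^2}{1+s^2},$$
where $s$ runs over the singular values of $Y$. Thus $Y=O$, and $P$ is symmetric. So $\Gamma$
has a cycle of length two, and Section~\ref{undirected} shows that $P$ is a multiple of the
adjacency matrix of a generalized odd graph.

Conversely, a generalized odd graph of diameter $D$ has $D+1$ distinct eigenvalues. Its
adjacency matrix therefore satisfies $2d_u+1\le 2D+1\le g_u$ for all $u$, with equality by the
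lemma, and neither scaling nor diagonal similarity affects this. Our main result is now proved.

\begin{thm}
Let $M$ be an irreducible nonnegative matrix of order at least two whose digraph has an odd
cycle. Then $g_u\le 2d_u+1$ for every vertex $u$. Equality holds for all $u$ if and only if
$M=c\,\Delta A\Delta^{-1}$, where $c>0$, $\Delta$ is a diagonal matrix with positive diagonal,
and $A$ is the adjacency matrix of a generalized odd graph.

In particular, a strongly connected (weighted) digraph on at least two vertices, with a minimal
polynomial of degree $d+1$ and finite odd-girth at least $2d+1$, is undirected and is a
distance-regular generalized odd graph.
\end{thm}

\noindent Equality at a single vertex does not suffice, even if $d_u+1$ is the total number of
distinct eigenvalues. A triangle with a pendant path of length three has six vertices and a double
eigenvalue $-1$, and its end vertex has $g_u=9$ and $d_u=4$. Nor can the degree of the minimal
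polynomial be replaced by the number of distinct eigenvalues. Indeed,
$$\begin{pmatrix}0&1&0\\1&0&1\\2&2&0\end{pmatrix}$$
has characteristic polynomial $(x-2)(x+1)^2$ and odd-girth three, but its digraph is not
undirected. We do not know whether such a nondiagonalizable example exists with entries $0$ and $1$.

\section{The Laplacian matrix}\label{laplace}

The Laplacian $L$ of an undirected weighted graph is the diagonal matrix of weighted valencies
minus the weight matrix. The theorem says nothing about it, because a nonconstant diagonal cannot
be removed by a shift. We show that the analogous statement is in fact false.

Let $N=2d+1\ge 5$, and let $z=(z_0,\dots,z_{N-1})$ be a sequence of positive integers, with
indices taken modulo $N$. The weighted graph $\Gamma(z)$ consists of disjoint cocliques $V_j$ of
size $z_j$, where each vertex of $V_{j-1}$ is joined to each vertex of $V_{j+1}$ by an edge of
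weight $4/(z_{j-1}z_jz_{j+1})$. Because $N$ is odd, the cocliques are arranged in a single
$N$-cycle. So $\Gamma(z)$ is connected, with odd-girth $2d+1$ and diameter $d$. The latter implies
that $I,L,\dots,L^d$ are independent, so $L$ has at least $d+1$ distinct eigenvalues. The vertices
of $V_j$ have weighted valency
$$k_j=\frac4{z_j}\Big(\frac1{z_{j-1}}+\frac1{z_{j+1}}\Big).$$

The idea is that on the vectors that are constant on each $V_j$, the matrix $-L$ has a square root
with a symmetric spectrum. This factorization is familiar from the Kac--Van Moerbeke lattice
\cite{KM}. Let $B$ be the $N\times N$ matrix defined by $(Bf)_j=(f_{j+1}-f_{j-1})/z_j$, and let
$T(t)=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$.

\begin{lem}
The matrix $-4B^2$ has at most $d+1$ distinct eigenvalues, one of which is $0$. The Laplacian
eigenvalues of $\Gamma(z)$ are those of $-4B^2$ together with the numbers $k_j$ for which
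$z_j>1$. If $\omega$ is real and
$$\tr\big(T(\omega z_{N-1})\cdots T(\omega z_1)T(\omega z_0)\big)=0,$$
then $4\omega^2$ is an eigenvalue of $-4B^2$.
\end{lem}

\noindent {\bf Proof.} The matrix $B$ is diagonally similar to a real skew-symmetric matrix of
order $2d+1$. Its eigenvalues are therefore $0$ and $d$ pairs of opposite numbers, which proves the
first statement. A vector with value $f_j$ on $V_j$ is mapped by $L$ to the vector whose value on
$V_j$ is
$$\frac4{z_j}\Big(\frac{f_j-f_{j+2}}{z_{j+1}}+\frac{f_j-f_{j-2}}{z_{j-1}}\Big)=-4(B^2f)_j.$$
The orthogonal complement of these vectors is spanned by the vectors that are supported on one
$V_j$ and sum to zero, and on those $L$ acts as multiplication by $k_j$.

For the last statement, let $i=\sqrt{-1}$. The given product has determinant one and trace zero,
so both $i$ and $-i$ are eigenvalues of it. Hence the recurrence $h_{j+1}=\omega z_jh_j-h_{j-1}$
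has a nonzero solution with $h_{j+N}=i^{-N}h_j$ for all integers $j$. Then $f_j=i^jh_j$ has
period $N$ and satisfies $Bf=i\omega f$. \qed

\medskip
It remains to choose $z$ so that the valencies contribute no new eigenvalues.

\begin{prp}
For every $d\equiv 4\pmod 9$ there is a connected nonregular simple graph with odd-girth $2d+1$
and exactly $d+1$ distinct Laplacian eigenvalues. If multiple edges are allowed, then such a graph
exists for every $d\ge 2$.
\end{prp}

\noindent {\bf Proof.} If $d\equiv 4\pmod 9$, then $N=3r$ with $r\equiv 3\pmod 6$. Let $z$ consist
of $r$ copies of $(2,2,1)$. All weights are equal to one, so $\Gamma(z)$ is a simple graph. We have
$k_j=3$ if $z_j=2$, and $k_j=4$ if $z_j=1$. For $\omega=\frac12\sqrt3$, the matrix
$T(\omega)T(2\omega)^2$ has determinant one and trace
$4\omega^3-5\omega=-\sqrt3=2\cos(5\pi/6)$. Its $r$-th power thus has trace $2\cos(5\pi r/6)=0$.
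By the lemma, $3$ is an eigenvalue of $-4B^2$, and $L$ has $d+1$ distinct eigenvalues.

Next, let $d\ge 2$ and $d\ne 3$. Then $N=2a+3b$ with $a\in\{1,3,5\}$ and $b\ge 1$. Let $z$ consist
of $a$ copies of $(1,2)$ followed by $b$ copies of $(1,1,1)$. The weights are $1$, $2$, or $4$, and
we view them as edge multiplicities. We have $k_j=4$ whenever $z_j=2$, while $k_j=8$ in the middle
of a block $(1,1,1)$. Now $T(1)^3=-I$, and $T(2)T(1)$ has trace zero and square $-I$. Since $a$ is
odd, the trace condition of the lemma holds for $\omega=1$. So $4$ is an eigenvalue of $-4B^2$, and
again $L$ has $d+1$ distinct eigenvalues.

For $d=3$, take $z=(1,4,1,2,2,1,4)$, but replace the edges of weight $\frac14$ between $V_6$ and
$V_1$ by a perfect matching of weight one. The graph stays connected with odd-girth seven, and
neither the weighted valencies $2,2,3,3,3,3,2$ nor the action of $L$ on the vectors that are constant
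on each $V_j$ is changed. On such vectors with $f_{-j}=-f_j$, this action is given in the
coordinates $(f_2,f_4,f_6)$ by
$$\begin{pmatrix}3&-2&0\\-1&3&-2\\0&-1&3\end{pmatrix},$$
which has eigenvalues $1$, $3$, and $5$. So the distinct eigenvalues of $-4B^2$ are $0,1,3,5$. The
vectors that sum to zero on each $V_j$ yield only the eigenvalue $3$ (from $V_3$ and $V_4$) and the
eigenvalues $2\pm1$ (from $V_6\cup V_1$). All weights are $\frac12$ or $1$, and doubling them gives
the required multigraph. \qed

\medskip
\noindent The first simple graph in the proposition has $15$ vertices. It arises from the $9$-cycle
by replacing the vertices with cocliques of sizes $1,2,2,1,2,2,1,2,2$, and its Laplacian spectrum
(with multiplicities as exponents) is
$$0^1,\quad \Big(\frac{7-\sqrt{33}}2\Big)^2,\quad 3^8,\quad 5^2,\quad \Big(\frac{7+\sqrt{33}}2\Big)^2.$$
For multigraphs the range $d\ge2$ is best possible, because the Laplacian of a connected multigraph
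with two distinct eigenvalues is a multiple of $nI-\1\1^\top$. For simple graphs there are no
examples with $d\le 2$ (see \cite{DH11}), and we have not been able to decide the values $d\ge3$ with
$d\not\equiv 4\pmod 9$. In particular, we do not know whether the least $d$ for which an example
exists is three or four.

\end{document}
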